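\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fF}{\mathfrak F}
\newcommand{\KSBA}{\overline F_\rho^{\rm KSBA}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[The KSBA semifan in order three]{The KSBA semifan of K3 surfaces with a nonsymplectic automorphism of order three: a uniform proof}
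\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev, Deopurkar and Han determined the stable pair compactifications of four moduli spaces of K3 surfaces with a nonsymplectic automorphism of order $3$, by constructing and stabilizing degenerations at each of twelve cusps. We give a short proof of their theorem that treats all cusps at once and needs no explicit degenerations. It applies to all eleven families in which the automorphism fixes a curve of genus $\ge2$. We also give a short proof of their result in order $4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
Consider a K3 surface with an automorphism $\sigma$ of order $3$ that multiplies the holomorphic $2$-form by $\zeta=e^{2\pi i/3}$. Let $\rho$ be the induced isometry of the K3 lattice $L$, and put $S=L^\rho$ and $T=S^\perp$. The periods of such surfaces lie in a complex ball $\D_\rho$. Their moduli space is an open subset of $\D_\rho/\Gamma_\rho$, where $\Gamma_\rho$ is the centralizer of $\rho$ in $O(L)$.

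The cusps of $\D_\rho/\Gamma_\rho$ are the $\Gamma_\rho$-orbits of primitive $\rho$-invariant isotropic planes $J\subset T$. Each plane gives a negative definite lattice
\[ \Lambda_J=(J^\perp\cap T)/J. \]
A \emph{semifan} $\fF$ is a $\Gamma_\rho$-invariant choice of primitive $\rho$-invariant sublattices $\fF_J\subset\Lambda_J$. It defines a semitoroidal compactification of $\D_\rho/\Gamma_\rho$ in the sense of Looijenga \cite{Loo03}.

We assume throughout that
\begin{equation}\label{eq:g2}\tag{$\exists g\ge2$}
\sigma\text{ fixes pointwise a curve $C_g$ of genus $g\ge2$.}
\end{equation}
Contracting the curves disjoint from $C_g$ and giving $C_g$ a small weight produces a KSBA stable pair. Let $\KSBA$ be the normalized closure of the locus of these pairs in the moduli space of stable pairs. Alexeev, Engel and Han proved that $\KSBA$ is the semitoroidal compactification for some semifan \cite[Theorem~3.26]{AEH}, called the \emph{KSBA semifan}. Their theorem does not say which semifan it is.

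\subsection*{Results}
By Artebani--Sarti and Taki \cite{AS,Tak}, the conjugacy class of $\rho$ is determined by the numbers $n$ and $k$ of isolated fixed points and of fixed curves. Table~\ref{tab:main} lists the eleven classes satisfying \eqref{eq:g2}. The first four are the maximal families.

\begin{theorem}\label{thm:main}
Let $\rho$ be of order $3$ and satisfy \eqref{eq:g2}.
\begin{enumerate}
\item At every cusp, the root sublattice of $\Lambda_J$ has finite index and is a sum of copies of $A_2$, $E_6$ and $E_8$. The space $\KSBA$ is the semitoroidal compactification for which $\fF_J$ is the saturation of the sum of the $A_2$ summands.
\item The map $J\mapsto\Lambda_J$ is a bijection from the set of cusps to the set of lattices in the corresponding row of Table~\ref{tab:main}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{cccl}
\toprule
$(n,k)$ & $g$ & $a(T)$ & The lattices $\Lambda_J$\\
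\midrule
$(0,2)$ & $5$ & $0$ & $E_8^2$\\
$(0,1)$ & $4$ & $2$ & $(E_6^2\oplus A_2^2)^+$,\quad $E_8\oplus E_6\oplus A_2$,\quad $E_8^2$\\
$(1,1)$ & $3$ & $3$ & $(E_6\oplus A_2^4)^+$,\quad $E_8\oplus A_2^3$,\quad $E_6^2\oplus A_2$,\quad $E_8\oplus E_6$\\
$(2,1)$ & $2$ & $4$ & $(A_2^6)^+$,\quad $E_6\oplus A_2^3$,\quad $E_6^2$,\quad $E_8\oplus A_2^2$\\
\midrule
$(1,2)$ & $4$ & $1$ & $E_8\oplus E_6$\\
$(2,2)$ & $3$ & $2$ & $E_6^2$,\quad $E_8\oplus A_2^2$\\
$(3,2)$ & $2$ & $3$ & $E_6\oplus A_2^2$,\quad $E_8\oplus A_2$\\
$(3,3)$ & $3$ & $1$ & $E_8\oplus A_2$\\
$(4,3)$ & $2$ & $2$ & $E_6\oplus A_2$,\quad $E_8$\\
$(4,4)$ & $3$ & $0$ & $E_8$\\
$(5,4)$ & $2$ & $1$ & $E_6$\\
\bottomrule
\end{tabular}
\medskip
\caption{The cusps. Here $|T^*/T|=3^{a(T)}$, and $P^+$ is an overlattice of index $3$ with root sublattice $P$, defined in \S\ref{sec:lattice}.}
\label{tab:main}
\end{table}

For the four maximal families this is the main theorem of Alexeev, Deopurkar and Han \cite[Theorem~1.1]{ADH}. We also reprove their theorem in order $4$ \cite[Theorem~1.2]{ADH}.

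\begin{theorem}\label{thm:four}
For the cyclic quadruple covers of $\PP^2$ branched along a quartic, the unique cusp has $\Lambda_J=D_4^2\oplus A_1^2$, and the KSBA semifan is $\fF_J=A_1^2$.
\end{theorem}

\subsection*{Strategy of the proof}
A semifan consists of linear subspaces, so it can be found from very general degenerations, and countable ambiguities can be ignored.

In a very general degeneration, $\sigma$ acts trivially on the Picard group of the generic fiber. This forces $\sigma$ to be regular on a projective Kulikov model. We can then contract orbits of $(-1)$-curves on each component of the central fiber until a minimal $\Z/3$-surface is reached. The two end components contribute $0$, $E_6$ or $E_8$ to $\Lambda_J$ through their minimal models, and every free orbit of $(-1)$-curves contributes an $A_2$.

The free orbits do not meet the fixed locus, so the stable limit forgets them. A component that contributes $E_6$ or $E_8$ contains a fixed curve of positive genus by the Lefschetz formula, so the stable limit retains it. This gives the semifan. The list of cusps follows by comparing discriminants.

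\subsection*{Relation to earlier work}
The proof in \cite{ADH} first classifies the cusps through embeddings in Niemeier lattices, extending the case $(0,1)$ due to Casalaina-Martin, Jensen and Laza \cite{CJL}. It then builds Kulikov models from admissible triple covers by the triple Tschirnhausen construction, analyzes six kinds of components, proves that the resulting periods are dense, and computes the stable model at each cusp. None of these steps is needed here. That method also describes the generic stable surface at each cusp explicitly, which we do not do.

The guiding picture is taken from \cite{ADH}, where it is observed from the examples: $E_6$ and $E_8$ come from del Pezzo surfaces, while $A_2$ comes from blown-up orbits that the stable model contracts. What we add is an a priori proof of this picture. Lemma~\ref{lem:split} is a result of \cite[\S5.2]{ADH}, for which we give a direct proof. The extension of $\sigma$ rests on the argument of Matsusaka and Mumford \cite{MM}; see \cite{Mat} for the extension problem in the case of good reduction. The facts on minimal $\Z/3$-surfaces \cite{DI} and on recovering a rational surface from its periods \cite{Loo81,McM} are classical. No result is quoted from \cite{ADH} in the proofs.

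\subsection*{Organization}
Section~\ref{sec:moduli} recalls the compactifications. Section~\ref{sec:kulikov} produces equivariant Kulikov models, and Section~\ref{sec:surfaces} describes their central fibers. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:semifan} and~\ref{sec:cusps}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

\subsection*{Conventions}
The ground field is $\CC$. Put $\E=\Z[\zeta]$, $\theta=\sqrt{-3}$ and $E=\CC/\E$. Roots have square $-2$. If a lattice $N$ has discriminant $\pm3^a$, we write $a(N)=a$. Countable sets may be finite. A base curve $B$ is shrunk around its marked point $0$ without comment, and $B^*=B\setminus0$.

\section{The moduli spaces and their compactifications}\label{sec:moduli}

\subsection{The period lattice}
The fixed locus of $\sigma$ is smooth, so by the Hodge index theorem all fixed curves other than $C_g$ are rational. By \cite{AS},
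\[ g=3+k-n,\qquad \rk T=20-2n,\qquad a(T)=4+n-2k. \]
We make $T$ an $\E$-module by letting $\zeta$ act as $\rho^{-1}$. Then $x\mapsto\omega\cdot x$ is $\E$-linear for every period $\omega$. Outside a countable union of divisors in $\D_\rho$, the K3 surface has Picard lattice exactly $S$.

\subsection{The boundary over a cusp}\label{sec:boundary}
We recall the construction of \cite[\S3E]{AEH} in the form we need. Fix a plane $J=\E e$ as above, write $\Lambda=\Lambda_J$, and set
\[ \A_J=\{p\in\Hom_\E(J^\perp\cap T,\CC)\mid p(e)=1\}. \]
This is an affine space under $\Hom_\E(\Lambda,\CC)$. For a submodule $N\subset\Lambda$, let $\Ann(N)\subset\Hom_\E(\Lambda,\CC)$ be the subspace of maps vanishing on $N$.

The toroidal boundary divisor over $J$ is the quotient of $\A_J$ by the stabilizer of $J$ in $\Gamma_\rho$, a countable group. For a semifan $\fF$, the semitoroidal boundary is the quotient of $\A_J/\Ann(\fF_J^\perp)$ by the same group. From now on $\fF$ is the KSBA semifan. We thus have a map $\Phi\colon\A_J\to\KSBA$ such that
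\begin{equation}\label{eq:fibers}
\text{every fiber of $\Phi$ is a countable union of translates of $\Ann(\fF_J^\perp)$.}
\end{equation}

A family $(X^*,\sigma)\to B^*$ has \emph{limit period} $p\in\A_J$ if its period map to the toroidal compactification sends $0$ to the class of $p$. We then mark the family so that its periods $\omega_t$, scaled by $\omega_t\cdot e=1$, converge to $p$ on $J^\perp\cap T$. Its stable limit is the pair represented by $\Phi(p)$. A given pair is represented by only finitely many points of $\KSBA$.

Reducing $p$ modulo $\E$ gives a homomorphism $\psi_p\colon\Lambda\to E$. We call $p$ \emph{generic} if $\psi_p$ is injective. The other points of $\A_J$ form the countable union of the hyperplanes $p(x)=0$, for $x\in(J^\perp\cap T)\setminus J$.

\section{Degenerations and equivariant Kulikov models}\label{sec:kulikov}

\subsection{Type II surfaces and their periods}
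A \emph{Kulikov model} is a proper semistable extension $X\to B$ of $X^*$ with $K_X\sim0$. We use the following standard facts; see \cite{Fri,Kon} and \cite[\S\S3--4]{AE}.

If the family has limit period $p\in\A_J$, then a Kulikov model is of Type~II. That is, $X_0=V_0\cup\dots\cup V_m$ is a chain with $m\ge1$, and the double curves $D_i=V_{i-1}\cap V_i$ are elliptic. The end components $V_0$ and $V_m$ are rational. Each middle component $V_i$ is ruled, with disjoint sections $D_i$ and $D_{i+1}$. The double curves on any component form an anticanonical divisor, which we call its \emph{boundary}.

Put $H=\bigoplus H^2(V_i,\Z)$. Let $\xi_i\in H$ be the class of $D_i$ on $V_{i-1}$ minus its class on $V_i$. These classes form a basis of an isotropic sublattice $\Xi\subset H$, and specialization induces an isometry
\begin{equation}\label{eq:lattice}
\Xi^\perp/\Xi\simeq J^\perp/J.
\end{equation}
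It is compatible with line bundles on $X$ and with automorphisms of $X$ over $B$.

The rulings identify the groups $\Pic^0D_i$ with each other. There is an isomorphism of this group with $E$ such that, whenever $x\in\Lambda$ is represented by divisors $x_i$ on the $V_i$,
\begin{equation}\label{eq:period}
\psi_p(x)=\sum_{i=1}^m\big(x_{i-1}|_{D_i}-x_i|_{D_i}\big);
\end{equation}
see \cite[Construction~4.3, Theorem~4.16]{AE}.

\subsection{Minimal models}
By a \emph{minimal model} we mean a projective extension $X\to B$ such that $X$ is $\Q$-factorial and terminal, $K_X\sim0$, and $(X,X_0)$ is dlt. One exists after a finite base change \cite[Chapter~7]{KM}.

It is well known that a minimal model is semistable away from finitely many points, which are Du Val singularities of $X_0$; compare \cite[\S4]{Mau}. We recall why. The components of $X_0$ are Cartier \cite[Lemma~5.1]{Kaw}. Where two or more meet, their intersection is therefore Cohen--Macaulay, and it is generically reduced with normal support \cite[Theorem~4.16]{Kol}. Having dimension at most $1$, it is smooth, and so are $X$ and the components along it. Elsewhere $X_0$ is klt and Gorenstein.

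After a further base change, simultaneous resolution of the Du Val points \cite[Theorem~4.28]{KM} gives a Kulikov model, in general not projective.

\begin{proposition}\label{prop:model}
Every generic $p\in\A_J$ is the limit period of a family that has a projective Kulikov model $X\to B$ with the following properties.
\begin{enumerate}
\item The automorphism $\sigma$ is regular on $X$ and preserves every $V_i$. Each $(D_i,\sigma)$ is isomorphic to $(E,\zeta)$, so it has exactly three fixed points.
\item The closure $R\subset X$ of the family of curves $C_g$ contains no $D_i$ and is nef over $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the toroidal compactification, choose an irreducible curve through the class of $p$ and through a K3 surface with Picard lattice $S$. After a finite base change it gives a family with limit period $p$ whose generic fiber has Picard group $S$, and which has a minimal model. Let $X$ be any minimal model.

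\emph{Step 1: $X$ is a Kulikov model.} Suppose $X_0$ has a Du Val point. Let $F$ be an exceptional curve over it in the Kulikov model obtained by simultaneous resolution. It misses the double curves, so by \eqref{eq:lattice} it defines a root $[F]\in J^\perp/J$. Every class in $S$ extends to a $\Q$-Cartier divisor on $X$, whose pullback has degree $0$ on $F$. Hence $[F]\in\Lambda$. But $\psi_p([F])=0$ by \eqref{eq:period}, although $p$ is generic.

\emph{Step 2: $\sigma$ is regular.} The birational map $\sigma\colon X\dashrightarrow X$ is a composition of flops \cite[Theorem~6.38]{KM}. Flopping curves are rational, so $\sigma$ is a local isomorphism in codimension $1$ and at the generic points of the $D_i$. It therefore acts on the dual graph of $X_0$. This graph is a chain and $\sigma^3=1$, so $\sigma$ preserves every $V_i$.

Let $A$ be an ample divisor on $X$. Since $\sigma$ acts trivially on $S$, we have $\sigma^*A\sim A+Z$ with $Z$ supported on $X_0$. As $\sigma^*Z=Z$, iterating three times gives $3Z\sim0$. So $\sigma$ is an isomorphism in codimension $1$ that preserves the ample class $3A$. It acts on the section ring of $3A$, and hence is regular.

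A generator of $\omega_{X/B}$ is multiplied by $\zeta$ under $\sigma$. So is its residue on $D_i$, a nonzero holomorphic $1$-form. This proves (1), and shows that $R$ contains no $D_i$.

\emph{Step 3: making $R$ nef.} The pair $(X,X_0+\epsilon R)$ is dlt for small $\epsilon>0$. Run its minimal model program over $B$. Since $C_g$ is nef on the smooth fibers, at each step the $R$-negative curves lie in the curve $R\cap X_0$. So every step is a flop, and we reach a minimal model on which $R$ is nef. Steps 1 and 2 apply to this model as well.
\end{proof}

For each generic $p$ we fix such a model. The stable model is its canonical model $X\to\overline X$, defined by large multiples of $R$. Put $R_0=R|_{X_0}$. By Kawamata--Viehweg vanishing, the stable limit is
\begin{equation}\label{eq:proj}
\overline X_0=\Proj\bigoplus_{r\ge0}H^0\big(X_0,\cO(rR_0)\big),
\end{equation}
with the divisor given by the canonical section of $\cO(R_0)$.

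\section{Kulikov surfaces with an automorphism of order 3}\label{sec:surfaces}

Let $X$ be as in Proposition~\ref{prop:model}. Write $\nu=1+\sigma^*+(\sigma^*)^2$. For a smooth surface $V$ on which $\sigma$ acts, let $P(V)$ be the kernel of $\nu$ on $H^2(V,\Z)$. It is the orthogonal complement of the invariant classes.

\subsection{The components}
On each $V_i$, contract $\sigma$-orbits of pairwise disjoint $(-1)$-curves, in any order, until none is left. Call the result $V_i\to W_i$.

A $(-1)$-curve has intersection number $1$ with the anticanonical boundary. So at every step the boundary maps isomorphically onto an anticanonical divisor. In reverse, each step blows up either a fixed point of the boundary or a free orbit of three points of the boundary. The exceptional classes, by which we mean total transforms, are mutually orthogonal and permuted by $\sigma$. A fixed point leaves $P$ unchanged, and a free orbit adds an orthogonal summand $A_2$. Hence
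\begin{equation}\label{eq:PV}
P(V_i)=P(W_i)\oplus A_2^{s_i},
\end{equation}
where $s_i$ is the number of free orbits blown up.

\begin{lemma}\label{lem:minimal}
Each $W=W_i$ is one of the following:
\begin{enumerate}
\item $\PP^2$ or a $\PP^1$-bundle over a curve, with $P(W)=0$;
\item a del Pezzo surface of degree $3$ or $1$, with $P(W)=K_W^\perp=E_6$ or $E_8$, respectively.
\end{enumerate}
In particular, a middle $W_i$ is a $\PP^1$-bundle over an elliptic curve.
\end{lemma}

\begin{proof}
By the equivariant minimal model program for surfaces \cite[Example~2.18]{KM}, $W$ is an equivariant conic bundle or a del Pezzo surface with $\rk\Pic(W)^\sigma=1$.

An automorphism of order $3$ cannot exchange the two components of a singular conic. The orbit of such a component could therefore be contracted. So a conic bundle is a $\PP^1$-bundle. For it and for $\PP^2$, the rank of $P(W)$ is even and less than $2$.

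Any other del Pezzo surface contains a $(-1)$-curve $\ell$. Then $K_W$ is primitive, so $\nu(\ell)=-cK_W$ with $c\in\Z$. Intersecting with $-K_W$ gives $3=cK_W^2$.
\end{proof}

\subsection{The lattice}\label{sec:lattice}
The discriminant groups of $A_2$ and $E_6$ are $\Z/3$. In a nonzero class, the least value of $-v^2$ is $2/3$ and $4/3$, respectively. For $P=E_6^j\oplus A_2^{6-2j}$, let $P^+$ be generated by $P$ and a vector of $P^*$ whose class is nonzero in the discriminant group of every summand. Any two choices give lattices that differ by signs on the summands. On $P^+\setminus P$, the least value of $-v^2$ is
\[ \tfrac43j+\tfrac23(6-2j)=4. \]
So $P^+$ is an even lattice with root sublattice $P$.

\begin{proposition}\label{prop:lattice}
The root sublattice of $\Lambda$ is $P=P(W_0)\oplus P(W_m)\oplus A_2^s$, where $s=\sum s_i$, and $\rho$ preserves each summand. The lattice $\Lambda$ is one of
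\begin{equation}\label{eq:list}
P'\oplus P''\oplus A_2^s\quad\big(P',P''\in\{0,E_6,E_8\}\big),
\qquad (E_6^j\oplus A_2^{6-2j})^+\quad(j=0,1,2).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:PV} and Lemma~\ref{lem:minimal}, $P$ is the kernel of $\nu$ on $H$, and its summands are invariant. Since $J$ has no nonzero invariant vectors, $\Lambda$ is the kernel of $\nu$ on $J^\perp/J$. Thus
\[ \Lambda=\{x\in\Xi^\perp\mid\nu x\in\Xi\}/\Xi. \]
The classes $\xi_i$ are invariant. So $P$ embeds in $\Lambda$, and $\nu$ embeds $\Lambda/P$ in $\Xi/3\Xi$.

Suppose that $x$ represents an element of $\Lambda\setminus P$, and write $\nu x=\sum c_i\xi_i$. For every invariant class $y\in H$,
\begin{equation}\label{eq:three}
\nu x\cdot y=3\,x\cdot y\equiv0\pmod3.
\end{equation}
The ruling of a middle component $V_i$ gives $c_i\equiv c_{i+1}\pmod3$. So $\Lambda/P$ has order $3$, and we may choose $x$ with $\nu x=\xi$, where $\xi=\sum\xi_i$.

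The class $\xi$ has degree $\pm1$ on every exceptional class, and it equals $\pm K$ on the end components. By \eqref{eq:three}, no exceptional class is invariant. For the same reason, neither $W_0$ nor $W_m$ is a $\PP^1$-bundle (take $y$ to be a fiber) or a del Pezzo surface of degree $1$ (take $y=K_W$). So $j$ of these two surfaces are cubics and the others are planes, for some $j\le2$. Then
\[ 0=\sum\xi_i^2=\sum K_{V_i}^2=\sum K_{W_i}^2-3s=18-6j-3s, \]
so $P=E_6^j\oplus A_2^{6-2j}$.

As an element of $P^*$, the class of $x$ is $x'=x-\xi/3$. For each summand of $P$ there is a class $y\in H$ orthogonal to the other summands with $\xi\cdot y=\pm1$: an exceptional class for $A_2$, and the pullback of a line on the cubic for $E_6$. Then $x'\cdot y\notin\Z$, so $x'$ is nonzero in the discriminant group of that summand. Hence $\Lambda=P^+$.
\end{proof}

\section{Stable limits and the KSBA semifan}\label{sec:semifan}

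Let $M\subset\Lambda$ be the sum of the $E_6$ and $E_8$ summands of the root sublattice. It depends only on $J$. By Proposition~\ref{prop:lattice}, it equals $P(W_0)\oplus P(W_m)$ in each of our models. We show that, for generic $p$, the stable limit and $\psi_p|_M$ determine each other up to countably many choices.

\begin{proposition}\label{prop:forget}
The generic points $p$ with a given restriction $\psi_p|_M$ have only countably many stable limits.
\end{proposition}

\begin{proof}
Blow-ups over fixed points and over free orbits have disjoint centers, so they commute. Factor $V_i\to W_i$ as $V_i\to Y_i\to W_i$, where the first map contracts the curves over the free orbits. Glue the $Y_i$ along the $D_i$ to a normal crossing surface $Y$.

The map $\mu\colon X_0\to Y$ satisfies $\mu_*\cO_{X_0}=\cO_Y$ and is an isomorphism over a neighborhood of the fixed locus $Y^\sigma$. So $R_0=\mu^*R_Y$ for a Cartier divisor $R_Y$ supported on $Y^\sigma$. By \eqref{eq:proj}, the pair $(Y,R_Y)$ determines the stable limit.

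Suppose the $W_i$ are given, with their boundaries and automorphisms. Each boundary curve has three fixed points. So there are countably many choices for the blow-ups $Y_i\to W_i$, for the equivariant gluings, and for $R_Y$. It remains to see that there are countably many choices for each $W_i$ with its boundary and automorphism. We use that, for $(D,\sigma)\simeq(E,\zeta)$,
\begin{equation}\label{eq:isogeny}
1-\sigma^*\colon\Pic D\to\Pic^0D\quad\text{has countable fibers.}
\end{equation}

A middle $W_i$ has two disjoint sections, so it is $\PP(\cO\oplus N)$, where $N$ is the normal bundle of $D_i$. As $N$ is invariant, \eqref{eq:isogeny} leaves countably many choices for it. The automorphism is one of the three lifts of $\sigma|_{D_i}$ to $N$ of order $3$.

Now let $(W,D)$ be an end surface. If $W$ is a Hirzebruch surface $\mathbb F_b$, then $D$ has degree $2-b$ on a minimal section. So $b\le2$, and $D$ misses that section if $b=2$. After blowing up a fixed point of $D$ if necessary, we may therefore assume that there is a birational morphism $W\to\PP^2$. This blow-up does not change $P(W)$ and can be undone in only countably many ways.

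The pair $(W,D)$ is then recovered from the restriction map $r\colon\Pic W\to\Pic D$. Indeed, the image of the class of a line embeds $D$ as a plane cubic, and the images of the exceptional classes are the points of $D$ to blow up. For $x\in\Pic W$ we have $x-\sigma^*x\in P(W)\subset M$, and \eqref{eq:period} gives
\[ (1-\sigma^*)\,r(x)=\pm\psi_p(x-\sigma^*x)\in\psi_p(M), \]
under one of the six isomorphisms $\Pic^0D\simeq E$. By \eqref{eq:isogeny}, there are countably many choices for $r$.

Finally, an automorphism that is trivial on $\Pic W$ and on $D$ descends to $\PP^2$ and fixes a cubic pointwise, so it is the identity. Thus $\sigma$ is determined by its action on $\Pic W$, for which there are countably many choices.
\end{proof}

\begin{lemma}\label{lem:big}
Let $V\to W$ be an end component with $P(W)\ne0$. Then $R|_V$ is big.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimal} and the Lefschetz formula,
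\[ \chi_{\rm top}(W^\sigma)=3-\tfrac12\rk P(W)\le0. \]
The set $W^\sigma$ is a disjoint union of points and smooth curves. It is nonempty, as it meets the boundary $D$. So it contains a curve of positive genus. Let $Q\subset V$ be its strict transform. Note that $Q\ne D$.

The map $X^\sigma\to B$ is smooth wherever $X\to B$ is. So $Q$ lies in the limit of a family of fixed curves of the smooth fibers. Rational curves degenerate only to unions of rational curves. Hence this family is that of the curves $C_g$, and $Q\subset R$.

If $Q\cap D=\emptyset$, then $R\to B$ is smooth along all of $Q$, so $Q$ has genus $g\ge2$. In any case adjunction gives
\[ Q^2=2g(Q)-2+Q\cdot D>0. \]
So $Q$ is big, and so is $R|_V\ge Q$.
\end{proof}

\begin{proposition}\label{prop:retain}
The generic points $p$ with a given stable limit have only countably many restrictions $\psi_p|_M$.
\end{proposition}

\begin{proof}
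Let $V\to W$ be an end component with $P(W)\ne0$ and with boundary $D$. By Lemma~\ref{lem:big}, the birational morphism $X\to\overline X$ does not contract $V$. So it maps $V$ birationally onto a component of $\overline X_0$. Let $V'$ be the minimal resolution of the normalization of this component.

The morphism $V\to V'$ is equivariant, so it is a sequence of contractions of orbits of disjoint $(-1)$-curves. We may therefore choose $V\to W$ to factor through $V'$. By \eqref{eq:PV}, this choice does not affect the summand $P(W)$ of $P(V)$. Hence $P(W)\subset\Pic V'$.

Since $X\to\overline X$ is crepant, the curve $D\subset V'$ is the polar divisor of the pullback of a generator of $\omega_{\overline X_0}$. So $(V',D)$ is one of finitely many pairs determined by $\overline X_0$. By \eqref{eq:period}, the values of $\psi_p$ on $P(W)$ are restrictions to $D$ of elements of the countable group $\Pic V'$, read through one of the six isomorphisms $\Pic^0D\simeq E$. Thus $\psi_p(M)$ lies in a countable subgroup of $E$ that depends only on $\overline X_0$.
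\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The statement on roots is Proposition~\ref{prop:lattice}. Put $U=\Ann(\fF_J^\perp)$ and $U'=\Ann(M)$, and fix a generic $p$. The fibers of $\Phi$ are countable unions of translates of $U$ by \eqref{eq:fibers}. The fibers of $q\mapsto\psi_q|_M$ are countable unions of translates of $U'$.

By Proposition~\ref{prop:forget}, the generic points of $p+U'$ lie in countably many translates of $U$. The other points lie in countably many hyperplanes, none containing $p$. A complex affine space is not a countable union of proper affine subspaces, so $U'\subset U$. The same argument for $p+U$, with Proposition~\ref{prop:retain}, gives $U\subset U'$.

So $\fF_J^\perp$ and $M$ span the same rational subspace. As $\fF_J$ is primitive, it equals $M^\perp$, which is the saturation of $A_2^s$.
\end{proof}

\section{Eisenstein lattices and the cusps}\label{sec:cusps}

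\subsection{Splitting off an isotropic plane}
Let $h$ be the Hermitian form on $T\otimes\Q$, linear in the first variable, with $\Tr h(x,y)=3\,x\cdot y$. Then $h(x,x)\in3\Z$ for $x\in T$, and
\[ T^*=\{y\mid h(y,T)\subset\theta\E\}. \]
Since $\rho$ acts trivially on $T^*/T\simeq S^*/S$, we have $\theta T^*\subset T$.

For $d\in\{\theta,\theta^2\}$, let $\Pi_d=\E e\oplus\E f$ be the lattice with $h(e,e)=h(f,f)=0$ and $h(f,e)=d$. Its dual is $(\theta/d)\Pi_d$, so $a(\Pi_\theta)=0$ and $a(\Pi_{\theta^2})=2$.

\begin{lemma}\label{lem:split}
For every cusp $J=\E e$ there is an orthogonal decomposition of $\E$-lattices $T\simeq\Pi_d\oplus\Lambda_J$ in which $e$ is the first basis vector of $\Pi_d$.
\end{lemma}

\begin{proof}
As $e$ is primitive, there is $f'\in T^*$ with $h(f',e)=\theta$. The ideal $h(T,e)\subset\theta\E$ contains $h(\theta f',e)=\theta^2$. So it equals $d\E$ with $d\in\{\theta,\theta^2\}$. If $d=\theta$, take any $f\in T$ with $h(f,e)=\theta$. If $d=\theta^2$, take $f=\theta f'$. In both cases $h(f,e)=d$ and $h(T,f)\subset d\E$.

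Since $\Tr(d\E)=3\Z$, we can add a multiple of $e$ to $f$ so that $h(f,f)=0$. Then
\[ x\longmapsto \frac{h(x,f)}{\bar d}\,e+\frac{h(x,e)}{d}\,f \]
projects $T$ orthogonally onto $\Pi_d$. Its kernel maps isomorphically to $\Lambda_J$.
\end{proof}

\subsection{The list of cusps}
We use two facts from the classification of the automorphisms, as presented by Ma, Ohashi and Taki.
\begin{enumerate}
\item[(a)] An even $\E$-lattice $T'$ of signature $(2,*)$ that satisfies $\theta T'^*\subset T'$ and embeds primitively in $L$ is determined by its rank and by $a(T')$ \cite[Theorem~3.2, Lemma~3.3]{MOT}.
\item[(b)] Every isometry of $T$ commuting with $\rho$ extends to an element of $\Gamma_\rho$ \cite[proof of Theorem~3.6]{MOT}.
\end{enumerate}

Each of $A_2$, $E_6$, $E_8$ has a unique conjugacy class of isometries of order $3$ without nonzero fixed vectors \cite{Car}. These isometries act trivially on the discriminant groups, which have order at most $3$. So each lattice $\Lambda$ in \eqref{eq:list} has an $\E$-structure preserving the root summands, unique up to isomorphism, and $\theta\Lambda^*\subset\Lambda$.

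\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:split}, the lattice $\Lambda=\Lambda_J$ belongs to \eqref{eq:list} and satisfies
\begin{equation}\label{eq:numerical}
\rk\Lambda=16-2n,\qquad a(T)-a(\Lambda)\in\{0,2\}.
\end{equation}
The difference $a(T)-a(\Lambda)$ determines $d$. So two planes with isomorphic lattices $\Lambda_J$ are related by an $\E$-linear isometry of $T$. By (b), they define the same cusp.

Conversely, let $\Lambda$ in \eqref{eq:list} satisfy \eqref{eq:numerical}. Choose $d$ so that $T'=\Pi_d\oplus\Lambda$ has $a(T')=a(T)$. The discriminant form of an even $3$-elementary lattice is determined by $a$ and the signature. So $T'$ has the same discriminant form as $T$, and can be glued to $S$ to give $L$ \cite[\S1.6]{Nik}. By (a), $T'\simeq T$. The plane $\E e\subset\Pi_d$ is then a cusp with lattice $\Lambda$.

It remains to solve \eqref{eq:numerical}. The number $a(\Lambda)$ is the number of summands $A_2$ and $E_6$, decreased by $2$ for a lattice $P^+$. The full list \eqref{eq:list} in the relevant ranks is as follows, with $\oplus$ omitted and $a(\Lambda)$ in brackets.
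\[
\begin{array}{r|l}
16 & E_8^2\,[0],\ E_8E_6A_2\,[2],\ (E_6^2A_2^2)^+[2],\ E_6^2A_2^2\,[4],\ E_8A_2^4\,[4],\ E_6A_2^5\,[6],\ A_2^8\,[8]\\[2pt]
14 & E_8E_6\,[1],\ E_6^2A_2\,[3],\ E_8A_2^3\,[3],\ (E_6A_2^4)^+[3],\ E_6A_2^4\,[5],\ A_2^7\,[7]\\[2pt]
12 & E_6^2\,[2],\ E_8A_2^2\,[2],\ E_6A_2^3\,[4],\ (A_2^6)^+[4],\ A_2^6\,[6]\\[2pt]
10 & E_8A_2\,[1],\ E_6A_2^2\,[3],\ A_2^5\,[5]\\[2pt]
8 & E_8\,[0],\ E_6A_2\,[2],\ A_2^4\,[4]\\[2pt]
6 & E_6\,[1],\ A_2^3\,[3]
\end{array}
\]
Keeping the entries with $a(\Lambda)=a(T)$ or $a(T)-2$ gives Table~\ref{tab:main}.
\end{proof}

\section{Quadruple covers of the plane}\label{sec:four}

Now $\rho$ has order $4$ and comes from the cyclic cover of $\PP^2$ branched along a quartic. The lattice $T=\ker(1+\rho^2)$ is a $\Z[i]$-module, and \S\ref{sec:boundary} holds with $\Z[i]$ in place of $\E$. We use three known facts.
\begin{enumerate}
\item[(i)] As a $\Z[i]$-lattice, $T=\Z[i]v\oplus D_4^3$ with $v^2=2$ \cite[\S5.1]{HR}.
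\item[(ii)] There is exactly one cusp \cite[Corollary~4.6]{Art}.
\item[(iii)] The space $\KSBA$ is Hacking's space of stable plane quartics \cite[Theorem~4.2, Corollary~4.3]{AEH}. The pairs whose cover has worse than Du Val singularities are those supported on $\PP(1,1,2)\cup\PP(1,1,2)$, and they form a locus of dimension $4$ \cite[\S11.1]{Hac}. This is the locus over the cusp.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $r$ be a root of the first $D_4$. Then $J=\Z[i](v+r)$ is a primitive isotropic plane. Every class in $\Lambda_J$ has a unique representative with zero $v$-component. So $\Lambda_J$ is the complement in $D_4^3$ of the two orthogonal roots $r$ and $ir$, which is $A_1^2\oplus D_4^2$. It has rank $5$ over $\Z[i]$. By (iii), $\fF_J$ has rank $1$ over $\Z[i]$.

Let $u$ be a root of $D_4^2$. The product of the reflections of $L$ in $u$ and $iu$ commutes with $\rho$ and fixes $J$, so it preserves $\fF_J$. It acts by $-1$ on $\Z[i]u$ and trivially on the orthogonal complement. Hence either $\fF_J=\Z[i]u$ or $\fF_J\perp u$.

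Suppose $\fF_J=\Z[i]u$, and take a root $u'$ of $D_4^2$ with $u\cdot u'=1$. Then $u'$ is neither in $\fF_J$ nor orthogonal to it, which is impossible. So $\fF_J$ is orthogonal to $D_4^2$, and $\fF_J=A_1^2$.
\end{proof}

\end{document}
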